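# Energy dissipation of squat RC shear walls: From a guaranteed loop to the least amount of steel

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Tests have shown that diagonal bars can give a squat RC wall a hysteretic loop resembling that of a slender wall. They do not tell how much of this loop can be relied on after the wall has cracked through, or which bars provide it most cheaply. This report answers both questions for walls with elastic-perfectly plastic bars. For straight full-height bars, we derive an exact formula for the least energy dissipated in a cycle, whatever the concrete does. It gives a necessary and sufficient condition for a squat wall to retain the dissipation of a flexural hinge. We then find the least volume of steel that provides a given strength and a given energy per cycle. In the main design range, the optimum tilts all the flexural bars by one angle, and bent bars or meshes cannot do better unless the reinforcement is curtailed. For large ductility and no axial load, a fraction η of the ideal loop costs a fraction (η/2α_s)² of extra steel, where α_s ≥ 1/2 is the shear span ratio. With 45° diagonals, the cost is at least η/2α_s. The results are analytical, and no tests or simulations are reported.

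## 1- Introduction

Slender walls dissipate earthquake energy in a flexural hinge. Squat walls tend to slide along the cracks left by flexural yielding, and their loops become pinched. From a review of tests and field reports, Harati et al. [1] concluded that suitable design, especially with diagonal bars, can bring a squat wall close to the behavior of a slender one. Their conclusion is qualitative.

The main evidence comes from the wall tests of Paulay et al. [2], Salonikios et al. [3] and Sittipunt et al. [4], and from the panel tests of Mansour and Hsu [5]. For squat walls of the high ductility class, the 2004 edition of Eurocode 8 asks inclined bars to resist half of the design shear at the base [6].

The closest analytical work is that of Park and Eom [7] and Eom et al. [8]. They estimate the energy per cycle from the plastic strains of the bars alone, for a given layout and an assumed deformation pattern. We adopt their idea of counting only the steel, but we minimize over all deformation patterns and then optimize the layout. The optimality proof uses Michell's device of a virtual strain field [9]. Crossed and braced arrangements of bars are well known [10, 11]. The contributions here are the guarantee, the criterion for flexural behavior, and the exact optimal angle and volume, none of which we have found in earlier work.

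We first describe the wall, its strength and its loading. Next we derive the guaranteed energy and compare it with that of a slender wall. The least amount of steel is then determined, and the bounds are checked against the equilibrium response of cracked walls. Finally, the advantages and limitations of the design are discussed.

## 2- General characteristics of the wall model

1- **Geometry.** The wall occupies |x| ≤ b, 0 ≤ y ≤ h, between a rigid foundation and a rigid top beam. Displacements are small and lie in the plane of the wall.

2- **Loads.** A constant compression N ≥ 0 acts on the axis x = 0. The lateral load is applied to the top beam along the line y = H, where H ≥ h/2. Thus H = h describes a one-story cantilever, H > h the bottom story of a taller wall, and H = h/2 double curvature. We write

$$\alpha_s=\frac{H}{2b},\qquad t_0=\frac bH=\frac1{2\alpha_s}. \tag{1}$$

3- **Top beam.** Its rigid motion, extended to the whole plane, is

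$$U(x,y)=\big(\delta+\theta(y-H),\; w-\theta x\big), \tag{2}$$

where δ is the lateral displacement at the load level, w is the uplift and θ is the rotation.

4- **Steel.** The bars carry axial force only. They are elastic-perfectly plastic in tension and compression, with yield stress f_y and yield strain ε_y. A bar of area A has yield force F = Af_y. It makes an angle φ with the vertical, and t = tan φ is its *slope*.

5- **Concrete.** The guarantee on energy assumes no law for the concrete or the bond. For strength, the concrete is taken to carry no tension and not to crush.

A *layout* is a finite set of piecewise smooth bars of total volume W. Along its non-horizontal bars, put dm = F cos²φ dℓ, where ℓ is arc length. Let T(y) = ΣF cos φ be the vertical capacity of the bars crossing level y, and let T̄ be its mean over the height. Then

$$\int dm=h\bar T,\qquad f_yW\ge\int(1+t^2)\,dm . \tag{3}$$

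Two classes of layouts are used:

- A layout is **uncurtailed** if T̄ ≥ T(0). Bent bars, curved bars and meshes are allowed.
- A layout is **straight** if every non-horizontal bar is straight and anchored in both the foundation and the top beam. Horizontal bars may be present in any amount.

Straight layouts are uncurtailed. Bar i of a straight layout has foot x_i, slope t_i and vertical capacity T_i = F_i cos φ_i. Its line meets the load level at z_i = x_i + Ht_i.

## 3- Design for flexural strength

Suppose that the wall can carry a lateral load V in both directions. Moments about the two toes give

$$VH\le\sum T_i(b\mp x_i)+Nb,$$

where the sums run over the bars crossing the base. Adding the two inequalities gives

$$T(0)\ge T_0:=V/t_0-N. \tag{4}$$

We assume T_0 > 0. The reference volume is W_0 = T_0h/f_y, which is the volume of full-height vertical bars needed for strength alone.

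The designs below are built from pairs. A **pair of tilt s**, with 0 < s ≤ t_0, consists of two equal bars of slopes ±s whose lines meet at a point (z, H) with |z| ≤ b − sH. Both bars lie inside the wall because h ≤ 2H.

Any layout of pairs and full-height vertical bars that is symmetric about x = 0 and satisfies (4) carries ±V. To see this, put every bar in tension at the fraction T_0/T(0) of its yield force. The resultant is a vertical force T_0 on the axis. A concrete strut along the line through (0, H) and the toe balances T_0 + N, and its horizontal component is (T_0 + N)t_0 = V. This is a standard lower-bound stress field [12].

## 4- Loading regime and guaranteed energy

In one cycle, δ goes from −Δ to Δ and back. The **guaranteed energy** 𝓔(Δ) is the infimum of the plastic work done in the bars during this cycle. The infimum is taken over all initial states and all motions in which the bars stay continuous and anchored. Any cracking, sliding, crushing or bond slip is allowed, and so is any smooth displacement field that matches the foundation and the top beam.

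We use the notation

$$\kappa=\frac{\varepsilon_yh}{\Delta},\qquad g(t)=t-\kappa(1+t^2),\qquad a_+=\max(a,0). \tag{5}$$

Large ductility corresponds to κ → 0.

## 5- Sources of energy dissipation

### 5-1- A single bar

The elastic strain of a bar can change by at most 2ε_y. If a bar of length L changes its elongation by e, its plastic work is therefore at least

$$F\,(|e|-2\varepsilon_yL)_+ , \tag{6}$$

however the strain is distributed along it. An element cycled steadily between the strains ±a dissipates exactly 4F(a − ε_y)₊ per cycle and unit length.

### 5-2- Straight layouts

**Theorem 1.** *For a straight layout,*

$$\mathcal E(\Delta)=4\Delta\min_{p,q\in\mathbb R}\sum_iT_i\left[\frac{|x_i-p-qz_i|}{H}-\kappa(1+t_i^2)\right]_+ . \tag{7}$$

*Moreover, let δ_0, …, δ_n be the displacements at any successive instants of any static or dynamic response. Then the plastic work in the bars is at least*

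$$\tfrac12\sum_k\mathcal E\big(|\delta_k-\delta_{k-1}|/2\big). \tag{8}$$

**Proof.** A rigid motion has a constant component along any straight line. The elongation e_i of bar i can therefore be found by evaluating (2) at (z_i, H). For δ ≠ 0, this gives

$$F_ie_i=T_i(\delta t_i+w-\theta z_i)=-\frac{\delta}{H}\,T_i\,(x_i-p-qz_i), \tag{9}$$

where p = wH/δ and q = 1 − θH/δ. Also, F_iε_yL_i = T_iε_yh(1 + t_i²).

Apply (9) to the increment of the motion between two instants at which δ differs by 2Δ. By (6), the plastic work between them is at least half of the right side of (7). This proves the lower bound in (7). It also proves (8) once (7) is established.

For the upper bound, note that the sum in (7) is nonnegative, convex and piecewise linear in (p, q), so it has a minimizer. Let U be the corresponding motion of the top beam, proportional to δ, and give the wall the displacement

$$u=(y/h)\,U. \tag{10}$$

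This field vanishes on the foundation and matches the top beam. Along a line with unit direction n, its strain is (U·n)n_y/h, which is constant. Hence bar i has the uniform strain e_i/L_i, and horizontal bars have none. By Section 5-1, a steady cycle of this motion dissipates exactly the amount (7). ∎

Now consider a layout containing pairs of tilt s with total vertical capacity T_s. For the two bars of a pair, the quantities |x − p − qz|/H have the form |s + a| and |s − a|. The function v ↦ [|v| − κ(1 + s²)]₊ is convex, so its mean over these two values is at least g(s)₊. Therefore

$$\mathcal E\ge4\Delta T_s\,g(s)_+=4T_ss\,(\Delta-\Delta_y)_+,\qquad \Delta_y=\varepsilon_yh\,\frac{1+s^2}{s}. \tag{11}$$

This is the full loop of an elastic-perfectly plastic spring with strength T_s s and yield displacement Δ_y.

### 5-3- Arbitrary layouts

The uniform shear u = (δy/h, 0) strains a bar by δt/[h(1 + t²)] and leaves horizontal bars unstrained. Section 5-1 then gives, for every layout,

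$$\mathcal E\le\frac{4\Delta}{h}\int g(|t|)_+\,dm. \tag{12}$$

In particular, an orthogonal grid guarantees nothing. Its loop depends on the concrete or on dowel action.

## 6- Squat walls with flexural performance

For a straight layout, define

$$V_b=\frac1H\min_{p,q}\sum_iT_i|x_i-p-qz_i|. \tag{13}$$

Theorem 1 gives

$$4V_b\Delta-4\varepsilon_yf_yW\le\mathcal E\le4V_b\Delta. \tag{14}$$

Thus V_b is the mean half-height of the guaranteed loop at large ductility.

In a slender wall, one assumes that the base rotates without sliding. This means δ = θH, or q = 0. Let V_h be the minimum in (13) restricted to q = 0. It is the corresponding value for a flexural hinge, and V_b ≤ V_h.

**Theorem 2.** *For a straight layout symmetric about x = 0, we have V_h = ΣT_i|x_i|/H. The wall retains the full hinge value, V_b = V_h, if and only if*

$$|V_h-V_{in}|\le V_c, \tag{15}$$

*where*

$$V_{in}=-\sum_{x_i\ne0}T_it_i\,\mathrm{sign}\,x_i,\qquad V_c=\sum_{x_i=0}T_i|t_i|.$$

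Here V_in is the net horizontal capacity of the bars leaning toward the axis. V_c is the horizontal capacity of the bars crossing the base at its center.

**Proof.** By symmetry, the sum in (13) is even in p. It is also convex, so we may take p = 0. The convex function ΣT_i|x_i − qz_i| has a minimum at q = 0 exactly when its two one-sided derivatives there enclose zero. This condition reads

$$\Big|\sum_{x_i\ne0}T_iz_i\,\mathrm{sign}\,x_i\Big|\le\sum_{x_i=0}T_i|z_i|.$$

Substituting z_i = x_i + Ht_i and dividing by H gives (15). ∎

Two consequences follow.

1- Taking p = 0 and q = 1 in (13) gives V_b ≤ ΣT_i|t_i|. Inclined bars whose horizontal capacity is half the shear can guarantee at most half of the rigid-plastic loop.

2- Horizontal capacity alone is not sufficient. Take H = h, with a fraction f of the vertical capacity in corner-to-corner diagonals and the rest in vertical edge bars. Then

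$$V_b/V_h=\min_q\big[(1-f)|1-q|+f|1+q|\big]=2\min(f,1-f).$$

At a fixed flexural strength, the guarantee falls again when f exceeds 1/2.

## 7- The least amount of steel

### 7-1- Main result

Let the required strength be V and the required energy per cycle be E > 0. Assume κ < 1/2, and put

$$r=\frac{E}{4\Delta T_0},\qquad t_1=\min(2\kappa,t_0),\qquad t_2=\min(1,t_0).$$

We assume g(t_2) > 0. Section 7-3 shows that otherwise no straight layout guarantees any energy. Since g(2κ) = κ(1 − 4κ²) > 0, it follows that g(t_1) > 0. The function g is increasing on [0, 1].

**Theorem 3.** *Among straight layouts that carry ±V and have 𝓔 ≥ E, the least volume is*

$$\frac{W_{\min}}{W_0}=\begin{cases}1+t_1^2\,r/g(t_1), & 0<r\le g(t_1),\\[2pt] 1+s^2, & g(t_1)<r\le g(t_2),\\[2pt] (1+t_2^2)\,r/g(t_2), & r>g(t_2),\end{cases} \tag{16}$$

*where, in the second range, s solves g(s) = r:*

$$s=\frac{1-\sqrt{1-4\kappa(\kappa+r)}}{2\kappa}. \tag{17}$$

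*The same volume is the minimum over larger classes in two cases:*

*(a) over all uncurtailed layouts, if t_0 ≥ 2κ and r ≤ g(t_2);*

*(b) over all layouts, if t_0 ≥ 1 and r ≥ g(1).*

*In the second range, every non-horizontal bar of an optimal uncurtailed layout has slope ±s.*

For N = 0, let η = E/(4VΔ) be the required fraction of the rigid-plastic loop. Then r = ηt_0. Letting κ → 0 in (16) gives

$$\frac{W_{\min}}{W_0}=1+\Big(\frac{\eta}{2\alpha_s}\Big)^2,\qquad\tan\varphi=\frac{\eta}{2\alpha_s},\qquad\eta\le\min(1,2\alpha_s). \tag{18}$$

### 7-2- Layouts that attain the minimum

Use the following layouts, placed symmetrically about the axis:

1- In the first range, take pairs of tilt t_1 with T_s = T_0r/g(t_1). Add vertical bars of capacity T_0 − T_s.

2- In the second range, take only pairs of tilt s, with T_s = T_0.

3- In the third range, take only pairs of tilt t_2, with T_s = T_0r/g(t_2).

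Each layout carries ±V by Section 3 and has 𝓔 ≥ E by (11). Its volume is (h/f_y)ΣT_i(1 + t_i²), which equals the value in (16).

### 7-3- Proof that no layout does better

Choose numbers s, q, μ and λ from one row of Table 1.

**Table 1. Multipliers for the lower bound**

| Row | s | q | μ | λ |
|---|---|---|---|---|
| I | any s in [2κ, 1] | 1 | 2s/(1 − 2κs) | (1 − s²)/(1 − 2κs) |
| II | t_0, if t_0 ≤ 2κ | 2 − 2κ/t_0 | t_0²/g(t_0) | 1 |
| III | t_0, if t_0 ≤ 1 | 2t_0²/(1 + t_0²) | (1 + t_0²)/g(t_0) | 0 |

In each row, μ > 0, and both q and λ lie in [0, 1]. For row II, this uses t_0 > κ, which follows from g(t_0) > 0. Substitution shows that

$$\mu q=2s(1+\mu\kappa),\qquad(1-q)t_0+qs=s,\qquad\lambda=1+s^2-\mu g(s).$$

Define G(t) = (1 − q)t_0 + qt − κ(1 + t²). These three relations give the identity

$$1+t^2-\lambda-\mu G(t)=(1+\mu\kappa)(t-s)^2. \tag{19}$$

Since also 1 + t² ≥ λ, we obtain

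$$1+t^2\ge\lambda+\mu\,G(t)_+\qquad\text{for all }t\ge0. \tag{20}$$

For a straight layout and any q in [0, 1], the bound |x_i| ≤ b gives

$$\frac{|x_i-qz_i|}{H}=\Big|(1-q)\frac{x_i}{H}-qt_i\Big|\le(1-q)t_0+q|t_i|.$$

Taking p = 0 in (7) therefore yields

$$\mathcal E\le\frac{4\Delta}{h}\int G(|t|)_+\,dm. \tag{21}$$

In row I we have G = g, so (12) shows that (21) holds for every layout.

Integrating (20) against dm and using (3) and (21), we find

$$\frac{f_yW}{h}\ge\lambda\bar T+\mu\frac{\mathcal E}{4\Delta}. \tag{22}$$

An uncurtailed layout that carries ±V has T̄ ≥ T_0, by (4). Hence

$$W/W_0\ge\lambda+\mu r. \tag{23}$$

If λ = 0, no assumption on T̄ is needed. It remains to choose the row.

- **First range.** Take s = t_1, using row I if t_0 ≥ 2κ and row II otherwise. Then λ = 1 and μ = t_1²/g(t_1).
- **Second range.** This range is nonempty only if t_1 = 2κ. Take row I with g(s) = r. Then λ + μr = 1 + s².
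- **Third range, including its endpoint.** Take s = t_2, using row I if t_0 ≥ 1 and row III otherwise. Then λ = 0 and μ = (1 + t_2²)/g(t_2).

In each case, (23) is the value in (16). Statements (a) and (b) use only row I, and in (b) we have λ = 0, so they follow too.

In the second range, s > 2κ and so λ < 1. By (19), equality in (20) then holds only at t = s. This proves the last statement of the theorem. ∎

For t_0 ≤ 1, we may also take q = 2κt_0 in (21). Then G has its maximum at t_0, so every straight layout satisfies

$$\mathcal E\le4\Delta\,T(0)\,g(t_0)_+. \tag{24}$$

If g(t_2) ≤ 0, then t_2 = t_0 because g(1) > 0, and (24) gives 𝓔 = 0. Inequality (24) also shows that, for t_0 ≤ 1, a straight layout can reach the third range only with more base capacity than T_0.

## 8- Equilibrium response of cracked walls

The guaranteed energy is a worst case over all motions, including those that are not in equilibrium. We now check that the bounds remain sharp for walls in equilibrium. Consider a closed quasi-static cycle of amplitude Δ, and let Q be the current lateral load.

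### 8-1- A wall with an open through-crack

Full-length cracks that stay open under load reversal are the sliding mechanism described in [2].

**Proposition 4.** *Suppose that a wall with a straight layout has a horizontal crack across which only the bars transmit force throughout the cycle. Then its loop area is at most 4V_bΔ, whatever the bond.*

**Proof.** Let U be a motion with δ = 1 that attains the minimum in (13). Apply it as a virtual motion to the part above the crack. This gives Q − Nw = ΣS_ie_i, where S_i are the bar forces at the crack. By (9), the right side is at most V_b in absolute value. Thus Q stays in an interval of length 2V_b, while δ stays in an interval of length 2Δ. ∎

By (14), such a wall exceeds its guarantee by at most 4ε_yf_yW, which does not depend on Δ.

### 8-2- A wall whose concrete carries no stress

**Proposition 5.** *Let 0 < s ≤ t_2 and 2κ(1 + s²) ≤ s, which means Δ ≥ 2Δ_y in (11). Consider an uncurtailed layout that satisfies (4). If its bars alone, in equilibrium, trace a loop of area E ≥ 4ΔT_0g(s), then W ≥ W_0(1 + s²). For N = 0, pairs of tilt s attain this bound.*

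**Proof.** Put c = (hT̄)⁻¹∫t² dm, and let S be the bar force. Virtual work with the field (y/h, 0) gives

$$Q=\frac1h\int S\sin\varphi\cos\varphi\,d\ell. \tag{25}$$

Hence |Q| ≤ h⁻¹∫|t| dm ≤ T̄√c. In particular c > 0, because E > 0.

The force rate is zero wherever a bar is flowing plastically. Virtual work with the actual velocities therefore gives

$$\dot Q\dot\delta=\varepsilon_y\int\frac{\dot S^2}{F}\,d\ell.$$

Applying the Cauchy–Schwarz inequality to the rate form of (25), we obtain 0 ≤ dQ/dδ ≤ K, where

$$K=\frac1{\varepsilon_yh^2}\int\frac{t^2}{1+t^2}\,dm\le\frac{\bar T}{\varepsilon_yh}\,\frac{c}{1+c}.$$

The last step is Jensen's inequality for the concave function v/(1 + v).

Write half the range of Q as Q_a = σT̄√c, with 0 ≤ σ ≤ 1. The loop lies in a parallelogram through its two reversal points, with sides of slopes 0 and K. Thus

$$E\le4Q_a\Big(\Delta-\frac{Q_a}{K}\Big)\le4\Delta\bar T\big[\sigma\sqrt c-\kappa\sigma^2(1+c)\big]. \tag{26}$$

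Take λ and μ from row I. Put v = σ² and k = 1 + μκv. Minimizing over √c gives

$$k(1+c)-\mu\sigma\sqrt c\ \ge\ \psi(v):=k-\frac{\mu^2v}{4k}.$$

The derivative ψ′(v) = μκ − μ²/(4k²) increases with v. At v = 1 it equals 2κs/(1 − 2κs) − s², which is nonpositive by hypothesis. Hence ψ(v) ≥ ψ(1) = λ on [0, 1]. Together with (3) and (26), this gives

$$\frac{f_yW}{h}\ge\bar T(1+c)\ge\lambda\bar T+\mu\frac{E}{4\Delta}\ge T_0\big(\lambda+\mu g(s)\big)=T_0(1+s^2).$$

Finally, let N = 0 and take pairs of tilt s with T_s = T_0. In the motion w = θ = 0, the two bars of each pair carry equal and opposite forces. Their resultant is horizontal and acts at the load level. The motion is therefore in equilibrium, and it traces the loop (11). ∎

## 9- Pros and cons of the tilted layout

### i. Advantages

**Full flexural loop.** For N = 0 and α_s ≥ 1/2, take pairs of tilt t_0 with T_s = T_0. The wall then has flexural strength V, and by (11) it guarantees the complete elastic-plastic loop 4V(Δ − Δ_y)₊. The extra steel is 1/(4α_s²) of W_0. This is 25% for α_s = 1 and about 11% for α_s = 1.5.

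**Less steel than with 45° diagonals.** Suppose that all inclined bars of an uncurtailed layout have slope ±t_d, with g(t_d) > 0. Equations (3), (4) and (12) give

$$W/W_0\ge1+t_d^2\,r/g(t_d). \tag{27}$$

For 45° bars, the extra steel is thus at least r/(1 − 2κ). At large ductility this tends to r, against r² for the optimum.

Table 2 evaluates (16) and (27) for a square wall with H = h, N = 0, ε_y = 0.002 and 1.6% drift, so that κ = 1/8.

**Table 2. Steel needed beyond W_0**

| η | Optimal tilt | Extra steel, optimum | Extra steel, 45° diagonals (lower bound) |
|---|---|---|---|
| 0.20 | 14.0° (85% of T_0) | 5.3% | 13.3% |
| 0.40 | 18.7° (all bars) | 11.5% | 26.7% |
| 0.60 | 24.2° (all bars) | 20.3% | 40.0% |
| 11/16 | 26.6° (all bars) | 25.0% | 45.8% |

### ii. Disadvantages and limitations

**Other failure modes.** The bars must be restrained against buckling and must not fracture or pull out. The concrete strut must not crush. The ties and web bars needed for these purposes and for crack control are not included in the volumes above. The top beam must be strong enough to act rigidly.

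**Idealized steel.** Hardening, the Bauschinger effect and dowel action are omitted. If the loop of each bar is reduced by a constant factor, as in [7], Theorem 3 applies with E divided by that factor.

**Extent of optimality.** Outside cases (a) and (b) of Theorem 3, optimality is proved only among straight layouts. For curtailed layouts outside case (b), we have the bound (22) with row I, but not the exact minimum. The proposed layouts have not been tested.

## 10- Conclusion

Earlier work showed by experiment that diagonal bars can make a squat wall behave much like a slender one. Within the stated model, this report turns that observation into exact statements. Equation (7) gives the energy that straight bars must dissipate, whatever happens to the concrete. Condition (15) decides when a symmetric layout retains the full value of a flexural hinge. Equation (16) gives the least steel that provides a required strength and energy.

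In the main design range, the best layout has no separate vertical and diagonal bars. All the flexural bars are tilted by the angle (17) and arranged in pairs whose lines meet at the load level. At large ductility, the extra steel then grows with the square of the required energy, whereas it grows at least linearly with 45° diagonals.
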